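# Asymptotic optimality and dissipativity in restless bandits with unbounded states and costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study average-cost restless bandits, and more generally weakly coupled Markov decision processes, whose $N$ identical arms have a countable state space and unbounded costs. In this setting Whittle's relaxation can have a finite value although every admissible policy has infinite cost for every $N$. We prove that the relaxation is exact up to $O(N^{-1/2})$ for arms with bounded increments and polynomial costs, under hypotheses that concern a single arm only. We assume neither indexability, nor a global attractor, nor any ergodicity of the optimal single-arm policy. A second theorem allows faster growth and covers exponential age penalties up to the stability threshold. The proofs combine dissipation inequalities with a priority policy in which no arm influences its own interruptions. Examples show that the rate is optimal and that the growth and feasibility hypotheses cannot be dropped.

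## 1. Introduction

In a restless bandit, $N$ Markov decision processes, called arms, share a budget that must be respected in every period. Whittle [19] proposed to enforce the budget only on average, which gives a single-arm problem and a lower bound on the optimal cost. For finite state spaces the accuracy of this bound is well understood. Weber and Weiss [18] and Verloop [17] proved that it is asymptotically exact under a global attractor condition. Hong, Xie, Chen and Wang [7, 8] removed that condition. They obtained a gap of order $N^{-1/2}$ per arm when the optimal single-arm policy is an aperiodic unichain. Convergence under weaker conditions was shown in [5, 21], heterogeneous arms were treated in [22], and faster rates under further assumptions appear in [3, 9].

Much less is known for infinite state spaces, although many standard applications have one. Examples are queues with convex holding costs [2] and scheduling for the age of information [11, 13]. The asymptotic optimality results that we know in this setting concern particular models, truncate the state, or assume a global attractor. To our knowledge, it has been open whether the relaxation is asymptotically exact for general arms with unbounded costs. The finite-state arguments do not extend, because they bound the loss on a neglected arm by a constant. With unbounded costs, one neglected arm can make the average cost infinite.

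We answer this question for two classes of arms. Theorem 5.5 gives a gap of $O(N^{-1/2})$ for communicating, aperiodic arms with bounded increments and polynomial costs. It requires an action that uses no resources, an arm that can be stabilized when the budgets are ignored, and a strictly feasible relaxation. Theorem 5.1 gives the same rate without any growth condition. It requires instead that some finite group of arms can be stabilized with slightly less than its share of the budget, with a storage function that is integrable under the relaxed optimum.

The use of a fixed priority order among arms comes from the ID policy of [8]. Dissipativity goes back to Willems [20] and was applied to finite restless bandits by Gast and Narasimha [4]. Our policy has two further features. An interrupted group of arms switches to a stabilizing controller instead of idling. In addition, each priority level reserves its own worst-case consumption, so its interruptions depend only on the levels above it. The resulting estimates are triangular and involve only first moments of the storage functions.

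Section 2 states the problem and collects preliminary facts. Section 3 constructs and analyzes the policy. Section 4 derives the properties of the relaxed optimum that the policy needs. Section 5 proves the two theorems, Section 6 gives examples, and Section 7 concludes.

**Notation.** We write $\mu(f)$ for the integral of $f$ with respect to $\mu$. A measure on state-action pairs is identified with its state marginal when it is applied to a function of the state. The letter $C$ denotes constants that may change from line to line. They never depend on $N$, on time, or on the initial state.

## 2. Setting and preliminary results

### 2.1. Problem formulation

An arm has a countable state space $S$, a finite action set $A$, and a transition kernel $P(y\mid x,a)$. It incurs the cost $c(x,a)\in[0,\infty)$ and consumes $d_k(x,a)\in[0,1]$ of resource $k=1,\dots,K$. Given their actions, different arms move independently. For $\mathbf x\in S^n$ and $\mathbf a\in A^n$, we write $c(\mathbf x,\mathbf a)$ and $d_k(\mathbf x,\mathbf a)$ for the sums over the $n$ arms. The expected value of a function $V$ at the next state is $PV(\mathbf x,\mathbf a)$.

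Fix $\alpha_1,\dots,\alpha_K\in(0,1]$. A randomized, history-dependent policy for $N$ arms is *admissible* if $d_k(\mathbf X_t,\mathbf A_t)\le\alpha_kN$ almost surely for all $k$ and $t$. The optimal cost per arm is

$$
J_N(\mathbf x)=\inf\ \limsup_{T\to\infty}\frac1{NT}\sum_{t<T}\mathbb E_{\mathbf x}\,c(\mathbf X_t,\mathbf A_t),
$$

where the infimum is over admissible policies. Restless bandits with an inequality budget are the case $K=1$, $A=\{0,1\}$, $d_1(x,a)=a$.

The following assumption holds throughout.

**Assumption 2.1.**

1. The set $\{x:\min_ac(x,a)\le r\}$ is finite for every $r$.
2. The Markov chain obtained by choosing actions uniformly at random is irreducible and aperiodic.

Part 2 then also holds for any finite group of arms.

### 2.2. The relaxation and two auxiliary facts

A probability measure $\mu$ on $S\times A$ is *invariant* if $\sum_a\mu(y,a)=\sum_{x,a}\mu(x,a)P(y\mid x,a)$ for all $y$. Its policy is $\pi(a\mid x)=\mu(x,a)/\mu(x)$, defined on the support of $\mu$. Whittle's relaxation is

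$$
g=\inf\{\mu(c):\ \mu\text{ invariant},\ \mu(d_k)\le\alpha_k\text{ for all }k\}.\tag{2.1}
$$

It is *strictly feasible* if some invariant $\mu$ has $\mu(c)<\infty$ and $\mu(d_k)<\alpha_k$ for all $k$. The next lemma is standard, cf. [1].

**Lemma 2.2.** *We have $J_N\ge g$. If $g<\infty$, the infimum in (2.1) is attained.*

*Proof.* Take an admissible policy of finite cost, and average the laws of the state-action pairs over all arms and all times $t<T$. These averages are tight by Assumption 2.1(1), so a subsequence converges in total variation. They satisfy the invariance equations up to an $\ell^1$ error of $2/T$. The limit is therefore feasible in (2.1), and Fatou's lemma bounds its cost by that of the policy. The same compactness argument applies to a minimizing sequence. ∎

**Lemma 2.3** ([15], [14, Section 13.4]). *Let $Q$ be the kernel of an irreducible, positive recurrent chain on a countable set. Let $\nu_1,\nu_2$ be initial laws that give the same mass to each cyclic class. If the hitting time of some state has finite mean under both laws, then $\sum_t\|\nu_1Q^t-\nu_2Q^t\|_1<\infty$.*

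The references treat aperiodic chains. For a chain of period $d$, apply their result to $Q^d$ on each cyclic class.

**Lemma 2.4.** *Let $p\ge1$, let $u$ be a number, and let $U\ge0$ be a random variable.*

1. *If $|U-u|\le L$ and $\mathbb EU\le u-\eta$ with $\eta>0$, then $\mathbb EU^{p+1}\le u^{p+1}-\eta u^p$ once $u$ exceeds a constant depending on $L,\eta,p$.*
2. *If $u>0$, $\eta>0$ and $\mathbb EU\le u-\eta u^{p/(p+1)}$, then $\mathbb EU^{1/(p+1)}\le u^{1/(p+1)}-\eta/(p+1)$.*

*Proof.* In part 1, Taylor's formula gives $\mathbb EU^{p+1}\le u^{p+1}-(p+1)\eta u^p+Cu^{p-1}$ for large $u$. Part 2 is the tangent inequality for the concave function $s^{1/(p+1)}$, as used in [10]. ∎

## 3. Dissipativity and priority policies

We control the arms in groups of a fixed size $n$, called *units*. This section first constructs a controller for one unit that tolerates interruptions. It then specifies when the units are interrupted.

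**Definition 3.1.** Let $f\ge0$ be a finite function on $S^n\times A^n$, and let $\mathcal C\subset S^n$ be finite and nonempty. A map $\sigma:S^n\to A^n$ is *dissipative for $f$ outside $\mathcal C$*, with *storage function* $V:S^n\to[0,\infty)$, if $PV$ is finite everywhere and

$$
f(\mathbf x,\sigma(\mathbf x))+PV(\mathbf x,\sigma(\mathbf x))\le V(\mathbf x)\qquad\text{for all }\mathbf x\notin\mathcal C.\tag{3.1}
$$

The map is *safe* if there is $\kappa>0$ with $d_k(\mathbf x,\sigma(\mathbf x))\le n(\alpha_k-\kappa)$ for all $\mathbf x$ and $k$.

Since $\mathcal C$ is finite, (3.1) holds on all of $S^n$ after adding a constant to its right-hand side.

The unit controller is built from $\mathcal C$, two maps $\sigma,\sigma^0:S^n\to A^n$, a stationary single-arm policy $\pi$, and a finitely supported law $\nu$ on $S$. Let $\nu_t$ be the state-action law at time $t$ of one arm that starts from $\nu$ and follows $\pi$.

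By Assumption 2.1(2), there is $D\ge1$ with the following property. Every $\mathbf x\in\mathcal C$ is joined to every $\mathbf y$ in the support of $\nu^{\otimes n}$ by a path of exactly $D$ actions and transitions that has probability $p(\mathbf x,\mathbf y)>0$. Fix these finitely many paths, and let $p_0$ be the least of their probabilities.

In each period the unit is told whether it is *blocked*. It starts in the *waiting* mode and obeys four rules.

1. At a blocked time, it returns to the waiting mode and plays $\sigma^0$. The remaining rules apply at unblocked times.
2. A waiting unit outside $\mathcal C$ plays $\sigma$.
3. A waiting unit at $\mathbf x\in\mathcal C$ starts an *attempt*. It draws $\mathbf y$ from $\nu^{\otimes n}$ and plays the actions of the path to $\mathbf y$. If it completes the path, it is *launched* with probability $p_0/p(\mathbf x,\mathbf y)$. If it leaves the path or is not launched, it returns to the waiting mode.
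4. A launched unit *cruises*: its arms follow $\pi$ independently until the next blocked time.

We call a time *off* if the unit acts by rule 1, 2 or 3.

Suppose that the set of blocked times is deterministic. An attempt followed by $D$ unblocked periods, counting its first, succeeds with probability exactly $p_0$, whatever its start and target. Hence, given a launch at time $s$, the state at time $s$ has law $\nu^{\otimes n}$. The end of that cruise is determined by $s$.

**Lemma 3.2.** *Let $\sigma$ be dissipative for $f$ outside $\mathcal C$ with storage function $V$. Suppose that $f+PV\le V+b$ everywhere under $\sigma^0$, and that $\nu_t^{\otimes n}(V)\le\Gamma(1+t)^{1-\varepsilon}$ for some $\varepsilon\in(0,1]$ and all $t$. Fix a deterministic set of blocked times, of which $B$ lie in $[0,T)$. Then there are at most $1+B$ launches before $T$, and*

$$
\mathbb EV(\mathbf X_T)+\mathbb E\sum_{t<T}f(\mathbf X_t,\mathbf A_t)\mathbf 1_{\{t\text{ off}\}}\le V(\mathbf X_0)+C(1+B)^{\varepsilon}(1+T)^{1-\varepsilon}.\tag{3.2}
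$$

*The constant does not depend on the set of blocked times.*

*Proof.* There is a blocked time between any two launches, which proves the first claim.

At most $D(1+B)$ attempts start at a time $s<T$ such that $s+D\ge T$ or $[s,s+D)$ contains a blocked time. Each other attempt started before $T$ produces a launch before $T$ with conditional probability $p_0$. The expected number of attempts is thus at most $(D+1/p_0)(1+B)$.

Now sum the increments of $V(\mathbf X_t)$ and add $f$ at the off times. The expected contributions are as follows.

- A step under rule 1 contributes at most $b$.
- A step under rule 2 contributes at most $0$.
- A step under rule 3 contributes at most a constant, because only finitely many state-action pairs occur on the paths.
- A cruise with $r$ steps before $T$ contributes at most the expected value of $V$ at its end. Given the launch time, this is at most $\Gamma(1+r)^{1-\varepsilon}$.

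The same bounds show inductively that each $\mathbb EV(\mathbf X_t)$ is finite.

There are at most $1+B$ cruises, and their total length is at most $T$. By Hölder's inequality they contribute at most $\Gamma(1+B)^\varepsilon(1+B+T)^{1-\varepsilon}$. The other steps contribute at most $C(1+B)$. Since $B\le T$, this proves (3.2). ∎

Next, divide $M$ units into *levels*, where a larger index means a higher priority. In each period the levels choose their actions from the top down. Level $j$ is blocked if, for some $k$, the levels above it have consumed more than a fixed threshold $\theta_{j,k}$ of resource $k$.

Every unit uses its own independent randomness, and no level is affected by those below it. Conditionally on the entire evolution of the levels above $j$, the blocked times of level $j$ are therefore deterministic and its units are independent. Lemma 3.2 applies under this conditioning.

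**Lemma 3.3.** *Suppose that each unit $u$ above level $j$ has, given the levels above its own, conditional mean consumption at most $n(a_k+w_u(t))$ of resource $k$ at time $t$. Here $a_k$ is a constant and $w_u(t)\ge0$. Let $H_j$ be the number of these units. If $\theta_{j,k}\ge n(a_kH_j+2\Delta)$ for all $k$ and some $\Delta>0$, then*

$$
\mathbb P(\text{level }j\text{ is blocked at }t)\le Ke^{-2\Delta^2/M}+\frac1\Delta\sum_{u\text{ above }j}\mathbb E\,w_u(t).
$$

*Proof.* If the level is blocked, one of two events occurs. Either $\sum_uw_u(t)>\Delta$, or for some $k$ the consumptions exceed their conditional means by a total of more than $n\Delta$. Markov's inequality bounds the probability of the first event.

For the second, reveal the levels from the top down. Within a level, the consumptions are conditionally independent and lie in $[0,n]$. By Hoeffding's lemma [6], the total excess has moment generating function at most $\exp(s^2n^2M/8)$. This gives the bound $e^{-2\Delta^2/M}$ for each $k$. ∎

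These two lemmas yield the main estimate of this section.

**Proposition 3.4.** *Let $\sigma$ be safe. Suppose that, outside a common finite set, it is dissipative for $f=1$ with storage function $V_0$ and for $f=c$ with storage function $V$. Suppose that there are $\pi$, $\nu$, $\Gamma$ and $\varepsilon\in(0,1]$ such that, for all $t$ and $T$,*

$$
\sum_{s\ge0}\max_k\big(\nu_s(d_k)-\alpha_k\big)^+\le\Gamma,\qquad\sum_{s<T}\nu_s(c)\le gT+\Gamma,\tag{3.3}
$$

$$
\nu_t^{\otimes n}(V_0)\le\Gamma,\qquad\nu_t^{\otimes n}(V)\le\Gamma(1+t)^{1-\varepsilon}.\tag{3.4}
$$

*Then $J_N(\mathbf x)\le g+C/\sqrt N$ for all sufficiently large $N$ and all $\mathbf x\in S^N$.*

*Proof.* **The policy.** Form $M=\lceil N/n\rceil$ units, completing the last one with simulated arms. We count the cost and consumption of these arms as if they were real. Each unit uses the controller above with $\sigma^0=\sigma$.

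Level $0$ contains $M_0=\lceil\sqrt M\rceil$ units and is always blocked. Take $N$ so large that $\kappa M_0\ge4$ and $M_0<M$. With $U_j=M_0+\dots+M_{j-1}$, level $j\ge1$ contains

$$
M_j=\min\{\lfloor\kappa U_j/4\rfloor,\ M-U_j\}
$$

units, until all units are assigned. Its thresholds are

$$
\theta_{j,k}=\alpha_kN-nM_j-n(\alpha_k-\kappa)U_j.
$$

**Admissibility.** We claim that the levels $l\ge j$ together consume at most $\alpha_kN-n(\alpha_k-\kappa)U_j$. Above the top level this says $n(\alpha_k-\kappa)M\le\alpha_kN$, which holds because $nM\le N+n$ and $\kappa M\ge1$.

If level $j$ is unblocked, the claim follows from its threshold, since the level consumes at most $nM_j$. If it is blocked, it consumes at most $n(\alpha_k-\kappa)M_j$, and the claim follows from that for $j+1$. The case $j=0$, with $U_0=0$, is admissibility.

**Frequency of blocking.** Put $\delta_s=\max_k(\nu_s(d_k)-\alpha_k)^+$. Given the higher levels, a unit has mean consumption at most $n(\alpha_k+w(t))$, where

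$$
w(t)=\mathbb P(t\text{ off})+\sum_{s\le t}\mathbb P(\text{launch at }s)\,\delta_{t-s}.
$$

Lemma 3.2 for $(1,V_0)$, with exponent $1$, and (3.3) give $\sum_{t<T}w(t)\le V_0(\mathbf X_0)+C(1+B)$.

Since $M=U_j+M_j+H_j$ and $N\ge nM-n$,

$$
\theta_{j,k}\ge n(\alpha_kH_j+\kappa U_j-M_j-1)\ge n(\alpha_kH_j+\kappa U_j/2).
$$

So Lemma 3.3 applies with $\Delta=\kappa U_j/4$. Let $\beta_j$ be the upper limit of the expected fraction of blocked times of level $j$, and put $y_j=U_j/\sqrt M$. Using $M_j\le\kappa U_j/4$, we obtain a constant $C_0\ge1$ with

$$
M_j\beta_j\le KM_je^{-\kappa^2y_j^2/8}+C_0\sum_{l>j}M_l\beta_l\qquad(j\ge1).
$$

Iterating from the top and using $M_l\le\sqrt M\,y_l$ gives

$$
M_j\beta_j\le K\sqrt M\sum_{l\ge j}(1+C_0)^{l-j}\,y_l\,e^{-\kappa^2y_l^2/8}.
$$

We have $y_1\ge1$, and consecutive levels satisfy $y_{l+1}\ge(1+\kappa/8)y_l$. Hence $(1+C_0)^{l-j}$ is at most a fixed power of $y_l$. The Gaussian factor dominates every power, so $M_j\beta_j\le C\sqrt M\,y_j^{-2/\varepsilon}$. Consequently,

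$$
\sum_{j\ge1}M_j\beta_j^\varepsilon=\sum_{j\ge1}M_j^{1-\varepsilon}(M_j\beta_j)^\varepsilon\le C\sqrt M\sum_{j\ge1}y_j^{-1}\le C\sqrt M.\tag{3.5}
$$

**Cost.** By (3.3), the cruises of a unit cost at most $ngT+n\Gamma(1+B)$ in expectation before time $T$. Lemma 3.2 for $(c,V)$ bounds the cost at its off times. By Jensen's inequality, a unit of level $j\ge1$ thus has long-run average cost at most $ng+C\beta_j^\varepsilon$. A unit of level $0$ has bounded average cost by (3.1).

By (3.5), the total average cost is at most $nMg+C\sqrt M$. Division by $N$ proves the claim. ∎

## 4. Optimal stationarity

Proposition 3.4 requires a law $\nu$ from which the relaxed optimum is approached with summable error. We now construct such a law from optimality. The first lemma bounds the cost of reaching a given state.

**Lemma 4.1.** *Let $\sigma$ be dissipative for $1+c$ with storage function $V$, and let $\mathbf y\in S^n$. If the budgets are ignored, any $\mathbf x$ can be steered to $\mathbf y$ so that the expected sum of $1+c$ along the way is at most $V(\mathbf x)+C_{\mathbf y}$.*

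*Proof.* Play $\sigma$ until the unit enters $\mathcal C$. By (3.1), the expected sum of $1+c$ is at most $V(\mathbf x)$. Then follow a fixed path to $\mathbf y$. On leaving the path, return to $\mathcal C$ with $\sigma$ and try again. Since $PV$ is finite, each round has a bounded expected sum. Each round also succeeds with probability bounded away from zero. ∎

For the rest of this section, assume that (2.1) is strictly feasible. Let $\mu$ be optimal and let $\pi$ be its policy. By the Lagrange multiplier theorem [12, Section 8.3], there is $\lambda\in[0,\infty)^K$ such that $\mu$ minimizes the integral of

$$
\ell=c+\sum_k\lambda_kd_k
$$

over all invariant measures. Put $\gamma=\mu(\ell)$.

The support of $\mu$ is a union of positive recurrent classes of $\pi$. Fix a state $o$ in each class $R$, and let $\tau$ be the first time $t\ge0$ at which the arm is at $o$. For $x\in R$ define

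$$
G(x)=\mathbb E_x^\pi\sum_{t<\tau}(1+c(X_t,A_t)),\qquad h(x)=\mathbb E^\pi_x\sum_{t<\tau}(\ell(X_t,A_t)-\gamma).
$$

Both are finite because $R$ is positive recurrent and $\mu(c)<\infty$. Let $G^*(x)$ be the infimum of the first expectation over all single-arm policies.

**Lemma 4.2.** *There are finitely many classes. On each of them, $h$ is bounded below, $G\le C(1+G^*)$, and*

$$
\sum_a\pi(a\mid x)\big(\ell(x,a)+Ph(x,a)\big)=\gamma+h(x).\tag{4.1}
$$

*Proof.* Each conditioned measure $\mu_R=\mu(\cdot\mid R)$ is invariant, so $\mu_R(\ell)\ge\gamma$. These numbers average to $\gamma$, so all of them equal $\gamma$. Every class therefore meets the finite set $F=\{x:\min_ac(x,a)\le2\gamma+1\}$, and there are finitely many classes.

The sum of $\ell-\gamma$ over a cycle of $\pi$ from $o$ to $o$ has mean zero. This gives (4.1) at $o$. At the other states, (4.1) follows by conditioning on the first step.

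Pointwise we have $\ell-\gamma\ge(1+c)/2-(\gamma+\frac12)\mathbf 1_F$. The expected number of visits to $F$ before $\tau$ is at most $\max_{y\in F\cap R}\mathbb E^\pi_y\tau$. Hence

$$
h\ge G/2-C.\tag{4.2}
$$

Consider any policy that makes a cycle from $o$ to $o$ with a finite expected sum of $1+c$. Its normalized occupation measure is invariant. The expected sum of $\ell-\gamma$ over its cycle is therefore nonnegative.

Fix $x\in R\setminus\{o\}$. A cycle of $\pi$ visits $x$ with positive probability. At the first such visit, switch to another policy that reaches $o$ with a finite expected sum of $1+c$. The switch cannot lower the expected sum of $\ell-\gamma$ over the cycle. Thus $h(x)\le(1+\sum_k\lambda_k)G^*(x)$. Together with (4.2), this proves the lemma. ∎

**Lemma 4.3.** *Suppose that $\sum_{x\in R}\mu(x)\mathbb E_x^\pi\tau<\infty$ for every class $R$. Then there is a finitely supported $\nu$ such that (3.3) holds and $\nu_t\le C\mu$ for all $t$.*

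*Proof.* Choose one state in each cyclic class of each $R$, and give it the $\mu$-mass of that cyclic class. The resulting law satisfies $\nu\le C\mu$, so $\nu_t\le C\mu$ by invariance. Lemma 2.3 gives $\sum_t\|\nu_t-\mu\|_1<\infty$, which implies the first part of (3.3).

Summing (4.1) and using the lower bound on $h$ gives $\sum_{t<T}\nu_t(\ell)\le\gamma T+C$. Moreover, $\sum_t|\nu_t(d_k)-\mu(d_k)|<\infty$. Subtracting the multiplier terms leaves $\sum_{t<T}\nu_t(c)\le\mu(c)T+C$. ∎

## 5. Asymptotic optimality

The first theorem places no restriction on the growth of the cost.

**Theorem 5.1.** *Suppose that, for some $n$, there is a safe map $\sigma:S^n\to A^n$ that is dissipative for $1+c$ with storage function $V$. Then $g<\infty$. If some optimal $\mu$ in (2.1) satisfies $\mu^{\otimes n}(V)<\infty$, then*

$$
g\le J_N(\mathbf x)\le g+\frac C{\sqrt N}\tag{5.1}
$$

*for all sufficiently large $N$ and all $\mathbf x\in S^N$.*

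*Proof.* The map $\sigma$ has finite average cost. Lemma 2.2, applied to $n$ arms with budgets $\alpha_k-\kappa$, shows that (2.1) is strictly feasible.

To steer one arm from $x$ to $o$, add $n-1$ simulated arms with independent initial states of law $\mu$. Lemma 4.1 with target $(o,\dots,o)$ gives

$$
G^*(x)\le\int V(x,\cdot)\,d\mu^{\otimes(n-1)}+C.
$$

By Lemma 4.2, $G$ is $\mu$-integrable. Since $\mathbb E_x^\pi\tau\le G(x)$, Lemma 4.3 applies.

The bound $\nu_t\le C\mu$ gives (3.4) with $V_0=V$ and $\varepsilon=1$. Proposition 3.4 and Lemma 2.2 now prove (5.1). ∎

The hypotheses of Theorem 5.1 involve several arms and the unknown optimum. For polynomial costs they can be replaced by conditions on the data of one arm.

**Assumption 5.2.** There are $z:S\to[1,\infty)$, $p\ge1$ and positive constants $c_1,c_2,L,\eta$ such that:

1. $c_1z(x)^p\le1+c(x,a)\le c_2z(x)^p$ for all $x$ and $a$.
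2. $|z(y)-z(x)|\le L$ whenever $P(y\mid x,a)>0$.
3. Some map $\varphi:S\to A$ satisfies $Pz(x,\varphi(x))\le z(x)-\eta$ outside a finite set.
4. Some action consumes no resources in any state.
5. The relaxation is strictly feasible.

The map $\varphi$ need not respect any budget. By Assumption 2.1, $z$ has finite sublevel sets. Each state therefore has finitely many successors, and $PV$ is finite for every finite $V$.

We first show that these conditions produce a safe map.

**Lemma 5.3.** *Under Assumption 5.2, there are $n$ and a safe map $\sigma$ that is dissipative, outside a common finite set, for $1$ and for $c$. The storage functions can be chosen so that*

$$
V_0(\mathbf x)\le C\sum_iz(x_i),\qquad V(\mathbf x)\le C\sum_iz(x_i)^{p+1}.
$$

*Proof.* Let $\mu'$ be a strictly feasible measure of finite cost, with policy $\pi'$. Choose $\kappa>0$ and a finite set $F$ with $\mu'(d_k)/\mu'(F)\le\alpha_k-4\kappa$ for all $k$. Put $\nu=\mu'(\cdot\mid F)$. Under $\pi'$ we have $\nu_t\le\mu'/\mu'(F)$. Hence $\nu_t(d_k)\le\alpha_k-4\kappa$ and $\sup_t\nu_t(z)<\infty$.

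Use the controller of Section 3 with single arms as units. Take $\sigma=\varphi$, the policy $\pi'$, and the action of Assumption 5.2(4) as $\sigma^0$. Let $\mathcal C$ be a finite nonempty set outside which Assumption 5.2(3) holds.

Form $J=\lceil1/\kappa\rceil$ levels of $m$ arms each, so that $M=Jm$ and $m\le\kappa M$. Give every level the thresholds $\theta_{j,k}=(\alpha_k-\kappa)M-m$. Blocked arms consume nothing, so the total consumption never exceeds $(\alpha_k-\kappa)M$.

Run this policy for $T$ periods from $\mathbf x\in S^M$. Let $O_j$ be the expected total number of off times of the arms in level $j$. Let $Z_j$ be the expected change of their total $z$.

Apply Lemma 3.3 with $a_k=\alpha_k-4\kappa$, $\Delta=\kappa M$, and $w_u(t)$ equal to the conditional probability that $t$ is off. The expected number of blocked times of level $j$ is at most

$$
KTe^{-2\kappa^2M}+\frac1{\kappa M}\sum_{l>j}O_l.
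$$

Lemma 3.2 with $f=\eta$, $V=z$ and $\varepsilon=1$ then gives

$$
Z_j+\eta O_j\le C_1M\big(1+KTe^{-2\kappa^2M}\big)+C_1\sum_{l>j}O_l,
$$

where $C_1>0$ does not depend on $m$ or $T$.

Put $q_j=(1+2C_1/\eta)^j$, so that $C_1\sum_{j<l}q_j\le\eta q_l/2$. Define

$$
\Phi(\mathbf x)=\sum_{j=1}^Jq_j\sum_{i\text{ in level }j}z(x_i).
$$

Summing the preceding inequalities with weights $q_j$ yields

$$
\mathbb E\Phi(\mathbf X_T)-\Phi(\mathbf x)+\frac\eta2\sum_jO_j\le C_2M\big(1+Te^{-2\kappa^2M}\big),
$$

with $C_2$ independent of $m$ and $T$. Choose $m$ so that $C_2Me^{-2\kappa^2M}\le\eta/4$. Then choose $T$ so that $\eta T/4\ge C_2M+1$.

An arm with $z(x_i)>\max_{\mathcal C}z+LT$ cannot reach $\mathcal C$ within $T$ periods, so all its times are off. It follows that

$$
\mathbb E\Phi(\mathbf X_T)\le\Phi(\mathbf x)-1
$$

outside a finite subset of $S^M$.

Now set $n=M$ and restart this policy every $T$ periods. Over one such round, $\Phi$ changes by a bounded amount and the sum of $1+c$ is at most $C\Phi(\mathbf x)^p$. By Lemma 2.4(1), the policy reaches a finite nonempty set $\mathcal C'$ with an expected sum of $1+c$ at most $C\Phi(\mathbf x)^{p+1}$.

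Let $V(\mathbf x)$ be the least expected sum of $1+c$ until $\mathcal C'$ is reached, over all policies that consume at most $n(\alpha_k-\kappa)$ in every period. Then $V\le C\Phi^{p+1}$. The optimality equation for nonnegative costs [16, Chapter 7] provides a safe map $\sigma$ with

$$
1+c+PV=V\qquad\text{outside }\mathcal C'.
$$

On $\mathcal C'$, let $\sigma$ play the action of Assumption 5.2(4).

Finally, $1+c\ge\Phi^p/C\ge V^{p/(p+1)}/C$. By Lemma 2.4(2), a multiple of $V^{1/(p+1)}$ serves as $V_0$. ∎

The function $V$ grows faster than the cost, and we do not know that it is integrable under the relaxed optimum. The next lemma, a discrete hole-filling argument, provides the weaker bound that (3.4) requires.

**Lemma 5.4.** *Under Assumption 5.2, let $\mu$ be optimal, with policy $\pi$. On each class we have $\mathbb E_x^\pi\tau\le Cz(x)$. Moreover, there is $\varepsilon\in(0,1]$ such that every $x$ in the support of $\mu$ satisfies*

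$$
\mathbb E_x^\pi z(X_t)^{p+1}\le C_x(1+t)^{1-\varepsilon}\qquad\text{for all }t.
$$

*Proof.* By Lemma 2.4(1), $\varphi$ is dissipative for $1+c$, with a multiple of $z^{p+1}$ as storage function. Lemmas 4.1 and 4.2 give

$$
G\le Cz^{p+1}.\tag{5.2}
$$

Away from $o$, one step of $\pi$ lowers the expected value of $G$ by at least $c_1z^p\ge G^{p/(p+1)}/C$. By Lemma 2.4(2), $\mathbb E^\pi_x\tau\le CG(x)^{1/(p+1)}\le Cz(x)$.

Start the arm at $o$, and let $\tau^+\ge1$ be its return time. Put

$$
u_r=\mathbb E_o^\pi[z(X_r)^p;\ r<\tau^+],\qquad v_r=\sum_{s\ge r}u_s.
$$

Then $v_0<\infty$, because a cycle has finite expected cost and length. Bounded increments give $z(X_r)\le C(1+r)$. For $r\ge1$, the Markov property and (5.2) therefore imply

$$
v_r\le C\,\mathbb E^\pi_o[z(X_r)^{p+1};\ r<\tau^+]\le C_3\,r\,u_r=C_3\,r\,(v_r-v_{r+1}).
$$

We may take $C_3\ge2$, with the same value for all of the finitely many classes. Thus $v_{r+1}\le(1-1/(C_3r))v_r$, and $v_r\le C(1+r)^{-\varepsilon}$ with $\varepsilon=1/C_3$.

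Decomposing at the last visit to $o$ gives

$$
\mathbb E_o^\pi z(X_t)^{p+1}\le C\sum_{r\le t}(1+r)u_r\le C\sum_{r\le t}v_r\le C(1+t)^{1-\varepsilon}.
$$

Every other state of the class is reached from $o$ with positive probability in a fixed number of steps. It therefore satisfies the same bound with a different constant. ∎

We can now prove the main result.

**Theorem 5.5.** *Under Assumptions 2.1 and 5.2, the value $g$ is finite, and*

$$
g\le J_N(\mathbf x)\le g+\frac C{\sqrt N}
$$

*for all sufficiently large $N$ and all $\mathbf x\in S^N$.*

*Proof.* Strict feasibility gives $g<\infty$. Let $\mu$ be optimal. Since $p\ge1$, we have $\mu(z)<\infty$. The first part of Lemma 5.4 allows us to apply Lemma 4.3, which gives a law $\nu$ satisfying (3.3) and $\nu_t\le C\mu$.

Take $\sigma$, $V_0$ and $V$ from Lemma 5.3. The first bound in (3.4) follows from $\nu_t(z)\le C\mu(z)$. The second follows from Lemma 5.4, because $\nu$ has finite support. Proposition 3.4 gives the upper bound, and Lemma 2.2 gives the lower bound. ∎

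## 6. Examples

We give one application of each theorem, followed by three examples that show their limits.

**Example 6.1 (queues).** Let $X_{t+1}=(X_t-\xi_t)^++\zeta_t$ on $\{0,1,\dots\}$, with cost $x^p$ for some $p\ge1$. Arrivals $\zeta_t$ and services $\xi_t$ are bounded and independent. The law of $\xi_t$ and the consumptions depend on the action, and one action consumes nothing. Suppose that Assumption 2.1 holds.

Suppose also that some mixture of actions has mean consumption below every $\alpha_k$ and mean service above the mean arrival. Drawing actions independently from this mixture gives a stable queue with finite moments of all orders, so the relaxation is strictly feasible. Theorem 5.5 applies with $z(x)=1+x$ and with the action of largest mean service as $\varphi$.

**Example 6.2 (age of information).** Let $S=\{1,2,\dots\}$, $A=\{0,1\}$, $K=1$ and $d_1(x,a)=a$. Action $1$ resets the age to $1$ with probability $s\in(0,1]$. In all other cases the age increases by one. Let $c(x)$ be nondecreasing and unbounded, with $c(x)\le C\rho^x$ for some $\rho>1$ satisfying $\rho(1-s)<1$.

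Take $n>1/\alpha$, and let $\sigma$ serve only the oldest of $n$ arms. This map is safe. Order the ages as $x_{(1)}\ge\dots\ge x_{(n)}$, and put $V(\mathbf x)=\sum_r\omega^r\rho^{x_{(r)}}$ with $\omega\ge1$. Under $\sigma$,

$$
PV\le\rho\,(1-s+s/\omega)\,V+\omega^n\rho.
$$

For large $\omega$, a multiple of $V$ is therefore a storage function for $1+c$.

Let $\mu$ be feasible in (2.1), and put $\theta(x)=\sum_{y\ge x}\mu(y)$. Invariance gives $(1-s)\mu(x)\le\mu(x+1)\le\mu(x)$ and $\mu(1)\le s\alpha$. Hence $\mu(x)\le s\min\{\alpha,\theta(x)\}$, that is,

$$
\theta(x+1)\ge\theta(x)-s\min\{\alpha,\theta(x)\}.
$$

The right-hand side is nondecreasing in $\theta(x)$. Equality for all $x$ is attained by a feasible measure, whose served mass at age $x$ is $(\mu(x)-\mu(x+1))/s$. This measure minimizes every tail, so it is optimal. Its tails eventually decrease by the factor $1-s$, so it integrates $\rho^x$.

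Theorem 5.1 gives the gap $O(N^{-1/2})$. For $c(x)=\rho^x$ this covers every case in which $g$ is finite, since every invariant measure has $\theta(x)\ge(1-s)^{x-1}$.

In the remaining examples, $A=\{0,1\}$, $K=1$ and $d_1(x,a)=a$.

**Example 6.3 (a growth condition is needed).** Let $S=\{0,1,\dots\}$ and $\alpha=1/3$. From $x\ge1$, action $1$ leads to $x-1$ and action $0$ leads to $x+1$. From $0$, the arm moves to $1$ with probability $1/4$ and otherwise stays. Serving exactly when $x\ge1$ keeps the arm in $\{0,1\}$ and consumes $1/5$ on average. Theorem 5.5 therefore applies to $c(x)=x^p$ for every $p\ge1$.

Now take $c(x)=e^{x^2}$. The relaxation is still strictly feasible, and only Assumption 5.2(1) fails. Under any admissible policy, with probability at least $4^{-Nt}$, no arm stays at $0$ during any of the first $t$ transitions. On this event the sum of the states grows by at least $N/3$ per period, so some state is at least $t/3$. The expected cost at time $t$ is at least $4^{-Nt}e^{t^2/9}$. Thus $J_N=\infty$ for every $N$.

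**Example 6.4 (strict feasibility is needed).** Let $X_{t+1}=(X_t-A_t)^++\zeta_t$, where the $\zeta_t$ are independent Bernoulli variables of mean $\alpha\in(0,1)$, and let $c(x)=x$. Serving every nonempty queue is feasible in (2.1), so $g\le\alpha$. All hypotheses of Theorem 5.5 hold except strict feasibility.

With $N$ arms, the total queue length dominates a reflected random walk with centered, nondegenerate increments. Its mean tends to infinity, so $J_N=\infty$ for every $N$.

**Example 6.5 (the rate is optimal).** Let the states be independent Bernoulli variables of mean $\alpha\in(0,1)$, and let $c(x,a)=x(1-a)$. Theorem 5.5 applies with $z\equiv1$, and $g=0$. However,

$$
J_N=N^{-1}\,\mathbb E\big(\mathrm{Bin}(N,\alpha)-\lfloor\alpha N\rfloor\big)^+
$$

is of exact order $N^{-1/2}$.

## 7. Conclusion and outlook

We have shown that Whittle's relaxation is exact up to $O(N^{-1/2})$ for a general class of arms with countable state spaces and unbounded costs. For bounded increments and polynomial costs, all hypotheses concern the data of a single arm. For faster growth, it suffices to stabilize one finite group of arms with some budget to spare, using a storage function that is integrable under the relaxed optimum.

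Our results concern the policy of Section 3 and do not establish the optimality of the Whittle index policy itself. We have also made no attempt to optimize the constants. It remains open whether single-arm conditions suffice for general exponential costs, which lie between Theorem 5.5 and Example 6.3. Fully heterogeneous arms, uncountable state spaces, and budgets that must be met with equality are further directions.
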